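# A sharp threshold for computing spectra of non-self-adjoint Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of $-\Delta+V$, with $V$ bounded, complex and of controlled variation, can be computed from point values of $V$ in two successive limits. It has been an open problem whether one limit suffices. We show that it does not, in any dimension, and we find the exact threshold. Among potentials with $|\operatorname{Im}V(x)|\le\omega(|x|)$, one limit suffices if and only if $\int_1^\infty\omega(r)\,dr/r<\infty$. The same condition decides whether domain truncation can miss part of the spectrum. For infinite matrices $T$ with $s_n(\operatorname{Im}T)\le a_n$, the number of limits needed is two if $\sum a_n/n<\infty$ and three otherwise.

## 1. Introduction

### 1.1 Setting

For a bounded Borel function $V:\mathbb R^d\to\mathbb C$, let $H_V=-\Delta+V$ on $H^2(\mathbb R^d)$.

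Closed sets $S_n\subset\mathbb C$ *converge* to $S$ if every point of $S$ is a limit of points $z_n\in S_n$, and every subsequential limit of such points lies in $S$. For nonempty sets this is Attouch–Wets convergence.

We use the framework of [2, 9]. A *general algorithm* reads finitely many evaluations of its input, possibly adaptively. It gives the same output on every input for which those evaluations agree. It is *arithmetic* if it uses finitely many arithmetic operations and comparisons on the evaluations and on constants describing the class of inputs.

The *Solvability Complexity Index* (SCI) of a class is the least $k$ for which the spectrum equals $\lim_{n_k}\cdots\lim_{n_1}\Gamma_{n_k,\dots,n_1}$ on the whole class, where the $\Gamma$'s are algorithms. Our upper bounds use arithmetic algorithms, and our lower bounds hold for general ones. Unless stated otherwise, the evaluations are point values of $V$.

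Let $\mathrm{TV}_r$ denote the Hardy–Krause variation on $[-r,r]^d$. Fix an unbounded nondecreasing $\phi:[0,\infty)\to(0,\infty)$. For nonincreasing $\omega:[0,\infty)\to[0,\infty)$, put

$$\Omega_\phi=\{V\text{ bounded}:\ \mathrm{TV}_r(V)\le\phi(r)\text{ for all }r>0\},$$

$$\Omega_{\phi,\omega}=\{V\in\Omega_\phi:\ |\operatorname{Im}V(x)|\le\omega(|x|)\text{ for all }x\}.$$

No decay is required of $\operatorname{Re}V$.

### 1.2 Previous results

**Schrödinger operators.** Ben-Artzi, Colbrook, Hansen, Nevanlinna and Seidel [2] proved $\mathrm{SCI}(\Omega_\phi)\le2$. They also proved that one limit suffices if one assumes a resolvent bound

$$\|(H-z)^{-1}\|^{-1}\ge g\big(\operatorname{dist}(z,\sigma(H))\big),\tag{1.1}$$

where $g$ is a known continuous, increasing, unbounded function vanishing only at $0$. This covers real potentials. Colbrook and Hansen [3] extended the one-limit theory to large classes of differential operators.

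Rösler [15] obtained one limit for complex potentials of compact support and, in the published version, for potentials decaying at infinity. He presented this as a step towards the open problem for bounded potentials: "whether without any additional information the SCI of this problem is equal to one or two". To my knowledge it has remained open.

**Domain truncation.** Marletta and Naboko [12] showed that truncation to bounded domains misses no spectrum when $d=1$ and $0\le\operatorname{Im}V\in L^1\cap L^\infty$. Colbrook and Marletta [4] recently proved this for $d\ge2$ and $0\le\operatorname{Im}V\in L^p$, where $1<p<\infty$ and $p\ge d/2$. This solved the "graveyard problem".

**Infinite matrices.** For bounded operators on $\ell^2(\mathbb N)$, given by their entries, three limits suffice and are in general necessary [2, 9]. Two suffice on any class satisfying (1.1) [2, §2.2].

### 1.3 New results

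The decisive condition is

$$\int_1^\infty\frac{\omega(r)}{r}\,dr<\infty,\qquad\text{equivalently}\qquad\sum_k\omega(2^k)<\infty.\tag{D}$$

**Theorem A.** *In every dimension $d\ge1$ we have $\mathrm{SCI}(\Omega_\phi)=2$, and*

$$\mathrm{SCI}(\Omega_{\phi,\omega})=\begin{cases}1&\text{if (D) holds},\\2&\text{if (D) fails}.\end{cases}$$

*More precisely:*

1. *There is one sequence of arithmetic algorithms, depending only on $d$ and $\phi$, that converges to $\sigma(H_V)$ on every $\Omega_{\phi,\omega}$ satisfying (D).*
2. *Suppose that a bound for $\|V\|_\infty$ is supplied, together with upper bounds for $\sum_{k\ge m}\omega(2^k)$ that tend to zero. Then one can also ensure that every point of the $n$-th output lies within $2^{-n}$ of $\sigma(H_V)$.*
3. *If (D) fails, no sequence of general algorithms converges on $\Omega_{\phi,\omega}$. This remains true for smooth potentials with all derivatives bounded, with arbitrarily small $C^1$ norm, and with $0\le\operatorname{Im}V(x)\to0$ as $|x|\to\infty$. It remains true if the algorithms may read any functionals $\int\partial^\alpha V\,d\mu$, with $\mu$ a finite complex measure.*

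For example, if $\omega(r)=(\log(2+r))^{-s}$, one limit suffices exactly when $s>1$. The functionals in part 3 include point values and give access to all matrix elements of $H_V$.

Next let $U\subset\mathbb R^d$ be open, and let $U_n$ be increasing bounded open sets with union $U$. Let $H$ and $H_n$ be the Dirichlet realisations of $-\Delta+V$ on $U$ and $U_n$, defined by closing the sectorial form on $C_c^\infty$.

**Theorem B.**

1. *Let $\operatorname{Re}V\in L^1_{\rm loc}(U)$ be bounded below. Let $\operatorname{Im}V=W_1+W_2$ with $W_1,W_2$ real, where $|W_1(x)|\le\omega(|x|)$, (D) holds, and $W_2\in L^p$. Here $\max(1,d/2)\le p<\infty$, with $p>1$ if $d=2$. Then $\operatorname{dist}(\lambda,\sigma(H_n))\to0$ for every $\lambda\in\sigma(H)$.*
2. *Suppose (D) fails and $U=\mathbb R^d$. For every exhaustion $(U_n)$ there are $\kappa>0$, a smooth $V\in\Omega_{\phi,\omega}$ with $0\le\operatorname{Im}V\to0$, and a subsequence $(n_j)$ such that $[-\kappa,\infty)\subset\sigma(H)$, while all accumulation points of the sequence of sets $\sigma(H_{n_j})$ lie in $[0,\infty)$.*

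Part 1 extends the inclusion results quoted above and needs no sign condition. Part 2 shows that beyond (D), truncation with a decaying dissipative barrier can miss a whole interval of spectrum.

Finally, write $s_n(K)=\inf\{\|K-F\|:\operatorname{rank}F<n\}$. For a nonincreasing sequence $a_n\ge0$, let $\mathcal M_a$ be the class of contractions $T$ on $\ell^2(\mathbb N)$ with $s_n(\operatorname{Im}T)\le a_n$ for all $n$. The evaluations are the matrix entries.

**Theorem C.** *$\mathrm{SCI}(\mathcal M_a)=2$ if $\sum a_n/n<\infty$, and $\mathrm{SCI}(\mathcal M_a)=3$ otherwise.*

The condition $\sum s_n/n<\infty$ defines the Matsaev ideal. That ideal therefore marks exactly where the third limit becomes necessary.

### 1.4 Ideas and credit

The positive results rest on a uniform resolvent estimate, Proposition 2.1. Its method, a determinant bound followed by Levinson's log-log argument, goes back to Matsaev and Lyubich–Matsaev [11, 13]. I use Domar's form of that argument [5] and prove the explicit version needed here.

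The negative results for Schrödinger operators use Gasymov's observation [6] that one-sided Fourier support makes a potential triangular. When (D) fails, we build such potentials in $\Omega_{\phi,\omega}$ with arbitrarily wide wells of fixed depth. Finitely many wells create no spectrum, while infinitely many create an interval of it. The kernel argument in Section 5 is a standard device of information-based complexity. Lemma 7.1 is a finite-dimensional form of the classical sharpness of Matsaev's theorem on Volterra operators [8, Ch. III].

## 2. Small residuals certify spectrum

We set $\|(T-z)^{-1}\|=\infty$ on $\sigma(T)$, and write $D(z,r)$ for an open disc.

**Proposition 2.1.** *Let $T$ be a bounded Hilbert space operator with $\operatorname{Im}T$ compact and $\|\operatorname{Im}T\|\le1$. Put $\eta_k=\max\{s_{2^k}(\operatorname{Im}T),2^{-k}\}$. For every integer $m\ge0$,*

$$\|(T-z)^{-1}\|\ge\exp(4\cdot16^m)\quad\Longrightarrow\quad\operatorname{dist}(z,\sigma(T))\le162\sum_{k\ge m}\eta_k .$$

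*Proof.* The function $v(z)=\log\|(T-z)^{-1}\|$ is continuous and subharmonic off $\sigma(T)$.

*Step 1. If $|\operatorname{Im}z|\ge4\eta_k$ and $\operatorname{dist}(z,\sigma(T))>2\eta_k$, then $v(z)\le2\cdot16^k$.*

Write $\eta=\eta_k\le1$ and $N=2^k$. After a real shift, and passing to the adjoint if necessary, $z=iy$ with $y\ge4\eta$. If $y\ge2$ then $v(z)\le0$, so assume $y<2$.

Split $i\operatorname{Im}T=K_1+K_2$ with $\operatorname{rank}K_1\le N$, $\|K_1\|\le1$ and $\|K_2\|\le\eta$. For $\operatorname{Im}\zeta>\eta$, the operator $S(\zeta)=(\operatorname{Re}T+K_2-\zeta)^{-1}$ has norm at most $(\operatorname{Im}\zeta-\eta)^{-1}$, and

$$T-\zeta=(I+K_1S(\zeta))\,S(\zeta)^{-1}.$$

The function

$$p(\zeta)=N\log(2/\eta)-\log|\det(I+K_1S(\zeta))|$$

is superharmonic for $\operatorname{Im}\zeta>\eta$. It is nonnegative for $\operatorname{Im}\zeta\ge2\eta$, and harmonic on $D(z,2\eta)$.

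At $\zeta_0=(2+2\eta)i$ we have $\|K_1S(\zeta_0)\|\le\frac12$, so $p(\zeta_0)\le N\log(4/\eta)$. Moreover $D(z,2\eta)\subset D(\zeta_0,2)\subset\{\operatorname{Im}\zeta\ge2\eta\}$. Hence

$$4\pi\eta^2p(z)=\int_{D(z,2\eta)}p\ \le\int_{D(\zeta_0,2)}p\ \le4\pi N\log(4/\eta).$$

If $\operatorname{rank}X\le N$, then $\|(I+X)^{-1}\|\le(1+\|X\|)^N/|\det(I+X)|$ [7, Ch. V, §5]. Therefore

$$v(z)\le\log(1/\eta)+p(z)\le(5/e)N\eta^{-3}\le2\cdot16^k,$$

where we used $\log x\le x/e$ and $\eta\ge2^{-k}$.

*Step 2. If $v(z)\ge4\cdot16^k$ and $\operatorname{dist}(z,\sigma(T))>162\eta_k$, then $v(z')\ge4\cdot16^{k+1}$ for some $z'\in D(z,160\eta_k)$.*

Suppose not. The strip $|\operatorname{Im}\zeta|<4\eta_k$ occupies at most the fraction $1/(10\pi)$ of this disc, and Step 1 applies on the rest. The sub-mean inequality gives

$$v(z)\le\Big(2+\frac{62}{10\pi}\Big)16^k<4\cdot16^k,$$

a contradiction.

*Step 3.* Suppose $v(z)\ge4\cdot16^m$ but $\operatorname{dist}(z,\sigma(T))>162\sum_{k\ge m}\eta_k$. Starting from $z_m=z$, Step 2 inductively gives points with

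$$|z_{k+1}-z_k|<160\eta_k,\qquad v(z_k)\ge4\cdot16^k,\qquad\operatorname{dist}(z_k,\sigma(T))>\max(162\eta_k,2\eta_m).$$

They converge to a point outside $\sigma(T)$, while $v(z_k)\to\infty$. This is impossible. ∎

For real $W$, let $\mathbf W$ be the operator on the Sobolev space $H^1(\mathbb R^d)$ defined by $\langle\mathbf Wu,u'\rangle_{H^1}=\int Wu\,\overline{u'}$, whenever this form is bounded.

**Lemma 2.2.** *Suppose $|W|\le M$ a.e., and $|W|\le w_j$ a.e. on $\{|x|>2^j\}$. Then $s_n(\mathbf W)\le w_j+M2^{-j}$ for $n>2^{d(2j+1)}$.*

*Proof.* Divide $[-2^j,2^j]^d$ into $2^{d(2j+1)}$ cubes of side $2^{-j}$. Let $Pu$ equal the mean of $u$ on each cube, and zero elsewhere. Poincaré's inequality gives

$$\|W(u-Pu)\|\le w_j\|u\|+M2^{-j}\|\nabla u\|.$$

The form $\int W(Pu)\overline{u'}$ has rank at most $2^{d(2j+1)}$. ∎

Now take $W=\operatorname{Im}V$, choose $c$ with $\operatorname{Re}V+c\ge1$, and let $T=(H_V+c)^{-1}$. For $u=Tf$, the real and imaginary parts of $\langle(H_V+c)u,u\rangle=\langle f,u\rangle$ give

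$$\|u\|_{H^1}\le\|f\|,\qquad\operatorname{Im}\langle Tf,f\rangle=-\int W|u|^2.$$

So $\operatorname{Im}T=-J^*\mathbf WJ$ for a contraction $J:L^2\to H^1$. Thus

$$\|T\|\le1,\qquad s_n(\operatorname{Im}T)\le s_n(\mathbf W).\tag{2.1}$$

The same argument applies to Dirichlet realisations on open sets, with functions extended by zero.

Define $\gamma(z)=\inf_{\|u\|=1}\|(H_V-z)u\|$. This function is 1-Lipschitz. Complex conjugation intertwines $H_V-z$ with its adjoint, so if one is bounded below then both are. Hence $\gamma$ vanishes exactly on $\sigma(H_V)$.

**Corollary 2.3.** *Let $M\ge\max(1,\|V\|_\infty)$, and suppose $|\operatorname{Im}V|\le w_k$ a.e. on $\{|x|>2^k\}$ for each $k\ge1$. For $m\ge1$ put*

$$\delta_m=648d\sum_{k\ge m}(w_k+M2^{-k}),\qquad\varepsilon_m=3^{-4\cdot2^{16dm}}.$$

*If $L\ge|z|+M+2$, $2L\delta_m\le1$ and $\gamma(z)<\varepsilon_m$, then $\operatorname{dist}(z,\sigma(H_V))\le2L^2\delta_m$.*

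*Proof.* Take $c=M+2$. By Lemma 2.2 and (2.1), $\eta_k\le w_j+M2^{-j}$ whenever $j\ge1$ and $k\ge4dj$. Hence $162\sum_{k\ge4dm}\eta_k\le\delta_m$.

Choose a unit vector $u$ with $\|(H_V-z)u\|<\varepsilon_m$. Then $\operatorname{Re}(z+c)\ge1$, so $\zeta=(z+c)^{-1}$ satisfies $1/L\le|\zeta|\le1$. Also

$$\|(T-\zeta)u\|=\|\zeta T(H_V-z)u\|<\varepsilon_m .$$

Proposition 2.1, with $4dm$ in place of $m$, gives $\zeta'\in\sigma(T)$ with $|\zeta'-\zeta|\le\delta_m\le1/(2L)$. The point $1/\zeta'-c$ lies in $\sigma(H_V)$, within $2L^2\delta_m$ of $z$. ∎

## 3. The algorithms

We use the following standard properties of $\mathrm{TV}_r$ (see [14, Ch. 2] for the definition).

- It is a seminorm, lower semicontinuous under pointwise limits, and invariant under simultaneous dilation of the function and the cube.
- It dominates the ordinary variation along every axis-parallel segment in the cube.
- For smooth $f$ it equals $\sum_{\emptyset\ne I\subset\{1,\dots,d\}}\int_{[-r,r]^I}|\partial_If|\,dx_I$. Here $\partial_I=\prod_{i\in I}\partial_i$, and the remaining coordinates are fixed at $r$.

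**Lemma 3.1.** *For $V\in\Omega_\phi$ and $z\in\mathbb Q+i\mathbb Q$, arithmetic algorithms compute numbers $\gamma_N(z)$ that decrease to $\gamma(z)$.*

*Proof.* Let $V^h(x)=V(h\lfloor x/h\rfloor)$ with $h=2^{-l}$, and let $r\in\mathbb N$. Changing one coordinate at a time shows that on $[-r,r]^d$,

$$|V-V^h|\le d\phi(r),\qquad\|V-V^h\|_{L^1}\le dh(2r)^{d-1}\phi(r).$$

Hence

$$\|V-V^h\|^2_{L^2([-r,r]^d)}\le d^2(2r)^{d-1}\phi(r)^2h.\tag{3.1}$$

Enumerate as $u_1,u_2,\dots$ the functions $q(x)\prod_i(r^2-x_i^2)^2\,\mathbf 1_{[-r,r]^d}$, where $r\in\mathbb N$ and $q\neq0$ is a polynomial over $\mathbb Q+i\mathbb Q$. They lie in $H^2(\mathbb R^d)$. They approximate every element of $C_c^\infty$, by polynomial approximation in $C^2$, so they are dense. Thus $\gamma(z)=\inf_i\|(H_V-z)u_i\|/\|u_i\|$.

With $V^h$ in place of $V$, the square of each quotient can be computed exactly from finitely many samples. So by (3.1) we can compute an upper bound for the $i$-th true quotient with error at most $1/l$. Let $\gamma_N(z)$ be the minimum of these bounds over $i,l\le N$. ∎

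The lemma recovers the known bound $\mathrm{SCI}(\Omega_\phi)\le2$. Indeed, the sets

$$\Gamma_{m,N}=\{z\in m^{-1}(\mathbb Z+i\mathbb Z):|z|\le m,\ \gamma_N(z)<1/m\}\cup\{m\}$$

stabilise as $N\to\infty$. Their limits converge to $\sigma(H_V)$ as $m\to\infty$, because $\gamma$ is 1-Lipschitz with zero set $\sigma(H_V)$.

### Proof of Theorem A, parts 1 and 2

For $j\in\mathbb N$, call $\epsilon>0$ *$j$-safe* if

$$|z|\le j\ \text{ and }\ \gamma(z)<\epsilon\quad\Longrightarrow\quad\operatorname{dist}(z,\sigma(H_V))<1/j.$$

By Corollary 2.3, $\varepsilon_m$ is $j$-safe whenever

$$4j\,(j+M+2)^2\,\delta_m\le1.\tag{3.2}$$

**Finding safe thresholds.** We first compute numbers $\epsilon_N(j)$ which, for each $j$, are eventually equal to a $j$-safe number $\epsilon(j)$.

With the data in part 2, search for $m$ satisfying (3.2) and put $\epsilon_N(j)=\varepsilon_m$ for all $N$.

Without those data, let $X_N$ be increasing finite sets exhausting the dyadic points of $\mathbb R^d$. Let $M_N$ be the least positive integer bounding $|V|$ on $X_N$, and let

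$$w_{k,N}=\max\{|\operatorname{Im}V(x)|:x\in X_N,\ |x|>2^k\},\qquad\max\emptyset=0.$$

Let $m_N(j)$ be the least $m\ge1$ satisfying (3.2) with these data, and put $\epsilon_N(j)=\varepsilon_{m_N(j)}$. This is a finite computation, since only finitely many $w_{k,N}$ are nonzero.

The integers $M_N$ increase and are eventually equal to some $M$. Also $w_{k,N}\uparrow w_k\le\omega(2^k)$. By (3.1), these $M$ and $w_k$ satisfy the hypotheses of Corollary 2.3. By (D), the nondecreasing sequence $m_N(j)$ is bounded, so it is eventually constant. By monotone convergence, its final value satisfies (3.2) for $M$ and $(w_k)$, as required.

**The algorithm.** Enumerate $\mathbb Q+i\mathbb Q$ as $z_1,z_2,\dots$. Put $\theta_n=2^{-n}$ in part 1, and $\theta_n=\min\{2^{-n},\epsilon(2^n)\}$ in part 2. At stage $n$, find the least $N\ge n$ with the following property:

> Whenever $i,j\le n$, $|z_i|\le j$ and $\gamma_N(z_i)<\epsilon_N(j)$, there is $l\le N$ with $|z_l-z_i|<1/j$ and $\gamma_N(z_l)<\theta_n$.

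Output

$$\Gamma_n(V)=\{z_l:\ l\le N,\ |z_l|\le n,\ \gamma_N(z_l)<\theta_n\}.$$

**Termination.** For large $N$, all thresholds with $j\le n$ are safe. The premise then implies that $D(z_i,1/j)$ meets the spectrum. Each of these finitely many discs contains a point $z_l$ with $\gamma(z_l)<\theta_n$. So the property holds for all large $N$.

**Convergence.** On $\Gamma_n(V)$ we have $\gamma<2^{-n}$, so every subsequential limit of output points lies in $\sigma(H_V)$.

Conversely, let $\lambda\in\sigma(H_V)$ and $j\ge|\lambda|+1$. Choose $z_i$ with $|z_i-\lambda|<\min\{\epsilon(j),1/j\}$. Then $\gamma(z_i)<\epsilon(j)$, so the premise holds for $(i,j)$ at all large stages. Hence $\Gamma_n(V)$ contains a point within $2/j$ of $\lambda$ for all large $n$.

In part 2 the number $\theta_n$ is $2^n$-safe, which gives the error bound. ∎

The SCI is not zero, since finitely many samples cannot distinguish $V=0$ from a distant smooth real well with negative spectrum.

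## 4. Wells that carry no spectrum

Let $\mathcal A$ be the uniform closure of the set of $V\in C_0(\mathbb R^d)\cap L^2$ whose Fourier transform is supported in $\{\xi_1\ge0\}$. Here $C_0$ denotes the continuous functions vanishing at infinity.

**Lemma 4.1.** *If $V\in\mathcal A$, then $\sigma(H_V)=[0,\infty)$.*

*Proof.* Weyl sequences give $[0,\infty)\subset\sigma(H_V)$. Fix $z\notin[0,\infty)$. It suffices to show that the compact operator $X=V(-\Delta-z)^{-1}$ has spectral radius zero, for then $I+X$ is invertible.

The spectral radius is norm continuous on compact operators, by stability of isolated eigenvalues. Also $e^{ihx_1}V\to V$ uniformly as $h\downarrow0$. We may therefore assume that $V\in C_0\cap L^2$ has Fourier support in $\{\xi_1\ge h\}$ for some $h>0$. Then $X$ maps functions with Fourier support in $\{\xi_1\ge s\}$ to functions with Fourier support in $\{\xi_1\ge s+h\}$.

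Given $\epsilon>0$, let $P$ be the Fourier projection onto $\{|\xi_1|\le R\}$, with $R$ so large that $\|X(I-P)\|\le\epsilon$. Expand $X^n=(XP+X(I-P))^n$. By the support property, each product with more than $k_0=\lfloor2R/h\rfloor+1$ factors $XP$ vanishes. Hence

$$\|X^n\|\le\sum_{k\le k_0}\binom nk\|X\|^k\epsilon^{n-k},$$

and the spectral radius is at most $\epsilon$. ∎

For the rest of this section, assume that (D) fails.

**Step sizes.** There are numbers $b_k$, $k\ge0$, with

$$0\le b_k\le\min\{\omega(2^k),\phi(0),1\},\qquad\sum_{k\le j}b_k\le\phi(2^j),\qquad b_k\to0,\qquad\sum_kb_k=\infty.\tag{4.1}$$

To see this, put $\beta_k=\min\{\omega(2^k),\phi(0),1\}$ and $\beta_k'=\beta_k/(1+\beta_0+\dots+\beta_k)$. Then $\beta_k'\to0$, and $\sum\beta_k'=\infty$ by the Abel–Dini theorem. Define recursively

$$b_k=\min\Big\{\beta_k',\ \phi(2^k)-\sum_{i<k}b_i\Big\}.$$

If $\sum b_k$ were finite, then $b_k=\beta'_k$ for large $k$, since $\phi$ is unbounded. That is a contradiction.

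**Building blocks.** For real $f\in C_c^\infty(\mathbb R)$, let

$$\mathcal Cf(s)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{y-s}\,dy+if(s).$$

This is the boundary value of a Cauchy integral in the Hardy space of the upper half-plane. So its Fourier transform is supported in $[0,\infty)$. It is smooth, and its $n$-th derivative is $O((1+|s|)^{-1-n})$.

Choose an even $\rho\in C_c^\infty(\{\frac14<|s|<\frac12\})$ with $\rho\ge0$ and $\int\rho(s)|s|^{-1}ds=\pi$. Write $x=(x_1,x')$. Choose $\chi\in C_c^\infty(\{|x'|<\frac12\})$ with $0\le\chi\le1$ and $\chi(0)=1$; if $d=1$, take $\chi=1$. Define

$$E(x)=\mathcal C\rho(x_1)\,\chi(x'),\qquad G(x)=\mathcal C(\rho\operatorname{sgn})(x_1)\,\chi(x'),\qquad\Psi(x)=G(x)-G(2x).$$

For $k\in\mathbb Z$ put $E_k(x)=E(2^{-k}x)$. Define $G_k$ and $\Psi_k=G_k-G_{k-1}$ in the same way. All these functions lie in $\mathcal A$.

We have $E(0)=0$ and $G(0)=1$. Hence, for $x\ne0$,

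$$|E(x)|+|\Psi(x)|\le C\min\{|x|,|x|^{-1}\},\qquad\sum_{k\in\mathbb Z}\Psi_k(x)=1.\tag{4.2}$$

In particular, $\sum_k(|E_k|+|\Psi_k|)$ is bounded on $\mathbb R^d$.

Moreover $|\operatorname{Im}G_k|=\operatorname{Im}E_k\le\|\rho\|_\infty$. The supports of the functions $\operatorname{Im}E_k$ are pairwise disjoint, and the $k$-th lies in $\{|x|\le2^k\}$.

**The potentials.** Call a real sequence $t=(t_k)_{k\ge0}$ *admissible* if

$$t_0=0,\qquad|t_k|\le1,\qquad|t_{k+1}-t_k|\le b_k.$$

For such $t$, put

$$V_t=\kappa\sum_{k\ge0}(b_kE_k+t_k\Psi_k).$$

**Proposition 4.2.** *For all sufficiently small $\kappa>0$, the following hold for all admissible $t$ and $t'$.*

*(a) $V_t$ is smooth, and $\|\partial^\alpha V_t\|_\infty\le C_\alpha\kappa$ for all $\alpha$.*

*(b) If $t_k=t'_k$ for $k<n$, then $|\partial^\alpha(V_t-V_{t'})(x)|\le C_\alpha(1+|x|)2^{-n}$.*

*(c) $V_t\in\Omega_{\phi,\omega}$, and $0\le\operatorname{Im}V_t(x)\to0$ as $|x|\to\infty$.*

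*(d) If $t$ has finite support, then $V_t\in\mathcal A$ and $\sigma(H_{V_t})=[0,\infty)$.*

*(e) If $t_k=-1$ for infinitely many $k$, then $[-\kappa,\infty)\subset\sigma(H_{V_t})$.*

*Proof.* Parts (a) and (b) follow from (4.2) when $\alpha=0$. Otherwise use $\|\partial^\alpha E_k\|_\infty+\|\partial^\alpha\Psi_k\|_\infty\le C_\alpha2^{-k|\alpha|}$.

(c) Summation by parts gives

$$\sum_{k=0}^nt_k\Psi_k=\sum_{k=0}^{n-1}(t_k-t_{k+1})G_k+t_nG_n.\tag{4.3}$$

On any bounded set, $\operatorname{Im}G_n=0$ for large $n$. Thus

$$\operatorname{Im}V_t=\kappa\sum_{k\ge0}\big(b_k\operatorname{Im}E_k+(t_k-t_{k+1})\operatorname{Im}G_k\big).$$

The summands have disjoint compact supports, and the $k$-th takes values in $[0,2b_k\|\rho\|_\infty]$. On its support, $b_k\le\omega(2^k)\le\omega(|x|)$. This proves the claims about $\operatorname{Im}V_t$ when $2\kappa\|\rho\|_\infty\le1$.

The integral formula for the variation gives $\mathrm{TV}_r(E)+\mathrm{TV}_r(G)\le C\min(1,r)$. By dilation, (4.3) and lower semicontinuity,

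$$\mathrm{TV}_r(V_t)\le C\kappa\sum_{k\ge0}b_k\min(1,2^{-k}r)\le C\kappa\big(\phi(r)+2\phi(0)\big).$$

In the last step we split the sum according to whether $2^k\le r$, and used (4.1). The result is at most $\phi(r)$ when $3C\kappa\le1$.

(d) Since $b_k\to0$ and $\sum|E_k|$ is bounded, the series for $V_t$ converges uniformly. Apply Lemma 4.1.

(e) Let $n\to\infty$ through indices with $t_n=-1$. For each fixed $l\in\mathbb Z$ we have $b_{n+l}\to0$ and $t_{n+l}\to-1$. By (4.2) and dominated convergence,

$$V_t(2^ny)=\kappa\sum_{l\ge-n}\big(b_{n+l}E_l(y)+t_{n+l}\Psi_l(y)\big)\longrightarrow-\kappa$$

uniformly for $1\le|y|\le2$. Take a nonzero $f\in C_c^\infty(\{1<|y|<2\})$ and any $\xi\in\mathbb R^d$. After normalisation, the functions $e^{i\xi\cdot x}f(2^{-n}x)$ form a Weyl sequence at $|\xi|^2-\kappa$. ∎

A *pulse* is a finitely supported admissible sequence that takes both values $1$ and $-1$. Since $\sum b_k=\infty$, there are pulses supported beyond any given index.

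Call finitely supported sequences *separated* if each support begins at least two indices after the previous one ends. Any linear combination of separated admissible sequences with coefficients in $[-1,1]$ is admissible.

## 5. One limit is impossible

*Proof of Theorem A, part 3.* Fix $\kappa$ as in Proposition 4.2, as small as desired. Suppose that general algorithms $\Gamma_n$, reading functionals $\int\partial^\alpha V\,d\mu$, satisfy $\Gamma_n(V_t)\to\sigma(H_{V_t})$ for all admissible $t$. Let $\mathcal D=D(-\kappa,\kappa/2)$.

We construct finitely supported admissible sequences $t^0=0,t^1,\dots$ and integers $n_0<n_1<\cdots$. Given $t^j$, Proposition 4.2(d) lets us choose $n_j$, larger than its predecessors, with

$$\Gamma_{n_j}(V_{t^j})\cap\mathcal D=\emptyset.\tag{5.1}$$

Let $\ell_1,\dots,\ell_q$ be the real and imaginary parts of all functionals read in the runs $\Gamma_{n_i}(V_{t^i})$, $i\le j$. Choose pulses $p^1,\dots,p^{q+1}$ such that $t^j,p^1,\dots,p^{q+1}$ are separated. The $q$ real homogeneous equations

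$$\sum_{i=1}^{q+1}c_i\,\ell_\nu\Big(\sum_kp^i_k\Psi_k\Big)=0,\qquad\nu=1,\dots,q,$$

have a solution $c\in\mathbb R^{q+1}$ with $\max_i|c_i|=1$.

Put $t^{j+1}=t^j+\sum_ic_ip^i$. This sequence is admissible, and $\ell_\nu(V_{t^{j+1}})=\ell_\nu(V_{t^j})$ for all $\nu$. Since some $c_i=\pm1$, it takes the value $-1$ beyond the support of $t^j$.

The sequences $t^j$ stabilise coordinatewise to an admissible $t$ that equals $-1$ infinitely often. By Proposition 4.2(e), $-\kappa\in\sigma(H_{V_t})$.

Let $\ell$ be a functional read in the run $\Gamma_{n_j}(V_{t^j})$. By Proposition 4.2(a), (b) and dominated convergence,

$$\ell(V_t)=\lim_i\ell(V_{t^i})=\ell(V_{t^j}).$$

Hence $\Gamma_{n_j}(V_t)=\Gamma_{n_j}(V_{t^j})$. By (5.1), this set misses $\mathcal D$ for every $j$, which contradicts convergence at $V_t$. ∎

Together with Section 3, this determines $\mathrm{SCI}(\Omega_{\phi,\omega})$. Taking $\omega\equiv1$ gives $\mathrm{SCI}(\Omega_\phi)=2$. Theorem A is proved.

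## 6. Domain truncation

*Proof of Theorem B, part 1.* Extend $W=\operatorname{Im}V$, $W_1$ and $W_2$ by zero to $\mathbb R^d$. Lemma 2.2 and (D) give $\sum_ks_{2^k}(\mathbf W_1)<\infty$.

For the stated exponents, $|W_2|^{1/2}(1-\Delta)^{-1/2}$ has singular values $O(n^{-1/(2p)})$. This is Cwikel's estimate [16, Theorem 4.2] when $p>1$, and the Hilbert–Schmidt estimate when $p=d=1$. Thus $\sum_ks_{2^k}(\mathbf W_2)<\infty$. Since $s_{2n}(\mathbf W)\le s_n(\mathbf W_1)+s_n(\mathbf W_2)$, also $\sum_ks_{2^k}(\mathbf W)<\infty$.

Choose $c$ with $\operatorname{Re}V+c\ge1$. On $L^2(U)$ put $T=(H+c)^{-1}$ and $T_n=(H_n+c)^{-1}\oplus0$. All these operators satisfy (2.1).

The form of $H+c$ is bounded and coercive on its form domain. The form domains of the $H_n$ increase to a dense subspace of it. By Céa's lemma, $T_n\to T$ strongly.

Let $\lambda\in\sigma(H)$ and $\zeta=(\lambda+c)^{-1}\in\sigma(T)$. Since $T^*f=\overline{T\bar f}$, the operator $T-\zeta$ is not bounded below. So for each $m$ there is a unit vector $f$ with $\|(T-\zeta)f\|<\exp(-4\cdot16^m)$. The same inequality holds for $T_n$ when $n$ is large. Proposition 2.1 gives

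$$\limsup_n\operatorname{dist}(\zeta,\sigma(T_n))\le162\sum_{k\ge m}\max\{s_{2^k}(\mathbf W),2^{-k}\}.$$

Let $m\to\infty$. Since $\zeta\ne0$, spectral mapping gives $\operatorname{dist}(\lambda,\sigma(H_n))\to0$. ∎

*Proof of Theorem B, part 2.* Write $H_n(t)$ for the truncation with potential $V_t$. It has compact resolvent. Put

$$Z_j=\{z:|z|\le j,\ \operatorname{dist}(z,[0,\infty))\ge1/j\}.$$

We claim that for finitely supported admissible $t$ and fixed $j$, the set $\sigma(H_n(t))$ misses $Z_j$ for all large $n$.

If not, then along a subsequence there are normalised eigenfunctions $u_n\in H_0^1(U_n)$ with eigenvalues

$$z_n=\|\nabla u_n\|^2+\int V_t|u_n|^2\longrightarrow z\in Z_j.$$

The $u_n$ are bounded in $H^1(\mathbb R^d)$. Any weak limit solves $(H_{V_t}-z)u=0$, so it vanishes by Proposition 4.2(d). Since $V_t\in C_0$, Rellich's theorem gives $\int V_t|u_n|^2\to0$. Thus $z\ge0$, a contradiction. This proves the claim.

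Start with $t^1=0$. Given a finitely supported admissible $t^j$, choose $n_j$, larger than its predecessors, with $\sigma(H_{n_j}(t^j))\cap Z_j=\emptyset$. The resolvent of this operator is bounded on $Z_j$, and $U_{n_j}$ is bounded.

By Proposition 4.2(b) and a Neumann series, there is therefore an index $k_j$ beyond the support of $t^j$ with the following property: $\sigma(H_{n_j}(t))\cap Z_j=\emptyset$ for every admissible $t$ that agrees with $t^j$ up to $k_j$. Obtain $t^{j+1}$ by adding a pulse supported beyond $k_j$.

The limit $t$ satisfies $\sigma(H_{n_j}(t))\cap Z_j=\emptyset$ for all $j$. By Proposition 4.2(e), $[-\kappa,\infty)\subset\sigma(H_{V_t})$. ∎

## 7. Infinite matrices

**Lemma 7.1.** *If $\sum a_n/n=\infty$, there are finite nilpotent matrices $B_1,B_2,\dots$ with*

$$\|B_k\|\le2,\qquad\|(B_k-1)^{-1}\|\ge k,\qquad s_n\Big(\bigoplus_k\operatorname{Im}B_k\Big)\le a_n.$$

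*Proof.* Suppose that $B_1,\dots,B_{k-1}$ have been chosen, and that the nonzero singular values of their imaginary parts are termwise bounded by $a_1,\dots,a_N$. For $L\ge1$ and $n\ge2L$, put

$$\psi(s)=\sum_{l=1}^La_{N+2l}\sin\big((2l-1)\pi s\big).$$

Let $B$ be the $n\times n$ matrix with $B_{pq}=\frac4n\psi(\frac{q-p}n)$ for $p<q$, and all other entries zero.

Since $\psi$ is odd, $(\operatorname{Im}B)_{pq}=\frac2{in}\psi(\frac{q-p}n)$ for all $p,q$. The $2L$ vectors $n^{-1/2}(e^{\pm i(2l-1)\pi p/n})_{p=1}^n$ are orthonormal. It follows that the nonzero eigenvalues of $\operatorname{Im}B$ are $\pm a_{N+2l}$, $1\le l\le L$. Their moduli are termwise bounded by $a_{N+1},\dots,a_{N+2L}$.

For $u=n^{-1/2}(1,\dots,1)$, as $n\to\infty$,

$$\langle Bu,u\rangle\longrightarrow4\int_0^1(1-s)\psi(s)\,ds=\frac4\pi\sum_{l=1}^L\frac{a_{N+2l}}{2l-1}.$$

The right side is unbounded in $L$. So for suitable $L$ and $n$, the matrix $\operatorname{Re}B$ has an eigenvalue $\lambda$ with $|\lambda|=\|\operatorname{Re}B\|\ge k(1+a_1)$.

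Put $B_k=B/\lambda$. Its real part has norm $1$ and eigenvalue $1$, and its imaginary part has norm at most $1/k$. This gives the first two inequalities. The termwise bounds give the third. ∎

*Proof of Theorem C.* **Upper bounds.** Three limits always suffice [2, 9]. Suppose $\sum a_n/n<\infty$, so that $\sum a_{2^k}<\infty$. By Proposition 2.1, the nondecreasing function

$$g_0(r)=\inf\{\|(T-z)^{-1}\|^{-1}:T\in\mathcal M_a,\ \operatorname{dist}(z,\sigma(T))\ge r\}$$

is positive for $r>0$. Also $g_0(r)\ge r-2$, since the operators are contractions. Thus (1.1) holds on $\mathcal M_a$ with $g(r)=(1+r)^{-1}\int_0^rg_0$, and two limits suffice by [2].

**A family of inputs.** Take matrices $B_k$ of size $n_k$ with $\|B_k\|\le2$. For $x\in\{0,1\}^{\mathbb N\times\mathbb N}$, define a block operator $T_k(x)$ on $\bigoplus_{l\ge0}\mathbb C^{n_k}$ as follows.

- The $(0,0)$ block is $B_k$.
- If row $k$ of $x$ has its first $1$ in position $l\ge1$, the $(0,l)$ and $(l,0)$ blocks are $5I$.
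- All other blocks vanish.

Let $T(x)=\bigoplus_kT_k(x)$, with a fixed enumeration of the basis. Then $\|T(x)\|\le7$, and $\operatorname{Im}T(x)$ has the same singular values as $\bigoplus_k\operatorname{Im}B_k$. Each entry of $T(x)$ depends on finitely many bits of $x$. So the output of any general algorithm on $T(x)/7$ is locally constant in $x$.

If row $k$ is nonzero, then $T_k(x)\cong\left(\begin{smallmatrix}B_k&5I\\5I&0\end{smallmatrix}\right)\oplus0$. Its resolvent has norm at most $2$ on $D(1,\frac12)$. Put

$$f(x)=\min\{1,\operatorname{dist}(1,\sigma(T(x)))\}.$$

**One limit never suffices.** Take every $B_k$ to be the $1\times1$ matrix $(1)$. Then $T(x)/7$ is self-adjoint and lies in $\mathcal M_a$. We have $f(x)=0$ if some row vanishes, and $f(x)\ge\frac12$ otherwise. Both cases occur densely, so $f$ is nowhere continuous. By Baire's theorem, $f$ is not a pointwise limit of continuous functions.

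**Two limits do not suffice if $\sum a_n/n=\infty$.** Take $B_k$ from Lemma 7.1, so that $T(x)/7\in\mathcal M_a$. Let $P$ be the set of $x$ with infinitely many zero rows. Then $f=0$ on $P$, because $\|(B_k-1)^{-1}\|\to\infty$. Off $P$ we have $f\ge\frac12$, because each $B_k$ is nilpotent.

A two-limit tower would give $f=\lim_mf_m$, with each $f_m$ a pointwise limit of continuous functions. Each set $\{f_m\le\frac14\}$ would be $G_\delta$. Hence

$$P=\bigcup_{m_0}\bigcap_{m\ge m_0}\{f_m\le\tfrac14\}$$

would be $G_{\delta\sigma}$.

Now map $y\in\mathbb N^{\mathbb N}$ continuously to $x$, by setting $x_{kl}=1$ exactly when $y_{k+l}\le y_k$. Row $k$ vanishes exactly when all later terms exceed $y_k$. So the preimage of $P$ is $\{y:y_n\to\infty\}$. This set is $\boldsymbol\Pi^0_3$-complete, and in particular is not $G_{\delta\sigma}$ [10, §23.A]. This is a contradiction. ∎
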